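\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Creative telescoping along irrational lines]{Creative telescoping along irrational lines, \\ and identities between families of multiple zeta values}
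\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a hypergeometric identity valid on an irrational line of parameters, such as $(x,\ii x)$, is always the specialisation of an identity in independent parameters, provided the line is defined over $\Qb$. This is an analogue of the theorems of Siegel--Shidlovskii and Beukers for Euler integrals and nested hypergeometric sums, viewed as functions of their parameters. We deduce that creative telescoping is complete for (interpolated, cyclotomic) multiple zeta values and multiple $t$ values with repeating blocks of length 1. Every identity between their generating series follows from recurrences, a growth estimate and finitely many initial values.
\end{abstract}

\maketitle

\section{Introduction}

For positive integers $k_1,\ldots,k_d$ with $k_d\geq2$, roots of unity $\sigma_i$ and $r\in\Qb$, the interpolated cyclotomic multiple zeta value (MZV) is
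\[
\zeta^r(k_1,\ldots,k_d;\sigma_1,\ldots,\sigma_d)\coloneqq\sum_{1\leq n_1\leq\cdots\leq n_d}r^{\#\{i\,:\,n_i=n_{i+1}\}}\,\frac{\sigma_1^{n_1}\cdots\sigma_d^{n_d}}{n_1^{k_1}\cdots n_d^{k_d}}\,.
\]
The classical MZV's have $r=0$ and $\sigma_i=1$, and the star values have $r=1$. Summing only over odd $n_i$ gives the multiple $t$ values. A bar over $k_i$ indicates $\sigma_i=-1$.

Some of the most useful relations between these numbers come in infinite families, in which an entry is repeated arbitrarily often. Zagier's evaluation of $\zeta(\{2\}^a,3,\{2\}^b)$ \cite{Zagier}, on which Brown's basis theorem \cite{Brown} rests, is the best known. Au and Charlton \cite{AC} proposed a uniform way to prove such families. One writes the generating series as a hypergeometric sum and finds recurrences in its variables by creative telescoping \cite{WZ}. A growth estimate and a few initial values then identify the solution.

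This method meets an obstacle for most repeated entries. A repeated $k$ contributes a product $\prod_n(1+x^k/n^k)$, whose hypergeometric parameters are $x$ times roots of unity. For $k\geq3$, and also for $\overline2$, no translation of $x$ moves all the parameters by integers, so there is no shift to which telescoping applies. For instance, the generating series of $\zeta^{1/2}(\{\overline2\}^n,3)$ is a combination of ${}_6F_5$ series involving both $x$ and $\ii x$. Au and Charlton evaluate it by first finding an identity in two independent variables \cite[Theorem 4.1]{AC}. Whether their method always applies therefore depends on whether such an identity always exists.

We prove that it does. Let $F(s_1,\ldots,s_m)$ be a \emph{balanced} function (Definition \ref{def:bal}). This class contains polynomials in Euler integrals, nested hypergeometric sums and beta, polygamma and trigonometric functions. Let $\Lambda\subset\C^m$ be a linear subspace which is defined over $\Qb$ and lies in no rational hyperplane. Theorem \ref{thm:main} says that $F$ vanishes on $\Lambda$ if and only if it satisfies, on all of $\C^m$, a contiguous relation
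\[
\sum_{a\in\Z^m}p_a(s)F(s+a)=0\,,\qquad p_0|_\Lambda\neq0\,,\qquad p_a|_\Lambda=0\ \text{ for }a\neq0\,,
\]
with polynomial coefficients. Thus restriction to $\Lambda$ creates no new algebraic relations (Corollary \ref{cor:alg}), and every identity between the generating series above has a proof of the kind used in \cite{AC} (Corollary \ref{cor:ct}).

The statement is modelled on Beukers' refinement of the Siegel--Shidlovskii theorem \cite{Beukers}, which lifts relations between values of $E$-functions to relations between the functions. The closest earlier result we know on parameters is due to Iwasaki \cite{Iwasaki}. For ${}_2F_1$ along real lines in a certain region, he shows that a non-elementary gamma product formula forces rational slopes and comes from contiguous relations. The Stokes phenomenon in our proof has been studied by Kontsevich and Soibelman \cite{KS} for integrals attached to closed $1$-forms, and by Shamoto \cite{Shamoto} for difference equations in one variable. We share with these works the use of series indexed by a lattice of exponents, but we construct the solutions we need directly, by Levinson's method \cite{Levinson}.

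In Section \ref{sec:prelim} we define balanced functions, show that our generating series are restrictions of them, and prove some lemmas on growth. Section \ref{sec:results} contains the main theorem, its consequences, and its reduction to the case of a line. In Section \ref{sec:sol} we construct solutions of the difference equations of $F$ near this line. In Section \ref{sec:kernel} we show that the solutions sharing the vanishing property of $F$ span a single-valued bundle. In Section \ref{sec:rat} we show that this bundle is algebraic, which finishes the proof.

\section{Preliminaries}\label{sec:prelim}

We write $|s|=\max_j|s_j|$ and $\|s\|=\sum_j|s_j|$, and $e_1,\ldots,e_m$ for the standard basis. The letters $C$ and $\varepsilon$ denote positive constants, large and small respectively, which may change from line to line.

\subsection{Balanced functions}

A \emph{linear factor} is a polynomial $L(s)+c$, where $L\neq0$ is a linear form with integer coefficients and $c\in\Qb$. Let $\cO$ be the ring of fractions $P/Q$ with $P\in\Qb[s]$, $Q$ a product of linear factors, and $\deg P\leq\deg Q$. It is a localisation of $\Qb[1/s_1,s_2/s_1,\ldots,s_m/s_1]$, so it is Noetherian.

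\begin{definition}\label{def:bal}
A meromorphic function $F$ on $\C^m$ is \emph{balanced} if
\begin{enumerate}
\item[(B1)] the shifts $F(s+a)$, $a\in\Z^m$, span a finitely generated $\cO$-module, and
\item[(B2)] for finitely many linear factors $\ell_i$, the function $F\prod_i\sin\pi\ell_i$ is entire and $O(e^{C|s|})$.
\end{enumerate}
\end{definition}

Balanced functions form a ring, stable under shifts and partial derivatives. It contains $\C[s]$ and the inverses of linear factors. For non-zero rational linear forms $L,L_i$ and algebraic $c,c_i$ and $\alpha\neq0$, it also contains
\begin{equation}\label{eq:elem}
\alpha^{L}\,,\qquad\frac1{\sin\pi(L+c)}\,,\qquad\psi(L+c)\,,\qquad\prod_i\Gamma(L_i+c_i)^{n_i}\quad\Bigl(n_i\in\Z,\ \sum_in_iL_i=0\Bigr)\,.
\end{equation}
Indeed, (B1) can be checked on a sublattice of finite index, where it follows from the functional equations. For the gamma quotient, (B2) follows from the reflection formula and Stirling's estimate $\log|1/\Gamma(L(s)+c)|\leq-\Re L(s)\log|s|+O(|s|)$.

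The next result sharpens the classical holonomicity of Euler integrals \cite{AK}, using Deligne's comparison argument for logarithmic complexes \cite{Deligne}.

\begin{proposition}\label{prop:int}
Let $X$ be a smooth projective variety of dimension $n$ over $\Qb\cap\R$, with a simple normal crossing divisor $D$. Let $\Delta$ be an oriented union of components of $(X\setminus D)(\R)$, and let $f_1,\ldots,f_m$ be units on $X\setminus D$ which are positive on $\Delta$. Let $\omega$ be an $n$-form over $\Qb$, regular off $D$ and absolutely integrable on $\Delta$. Then $I(s)=\int_\Delta f_1^{s_1}\cdots f_m^{s_m}\omega$ extends to a balanced function.
\end{proposition}

\begin{proof}
For each geometric component $D_i$ of $D$ put $\ell_i=\sum_js_j\operatorname{ord}_{D_i}f_j$. Let $T$ be the union of the $D_i$ with $\ell_i\neq0$, and $B$ the union of the other components meeting $\overline\Delta$. A component meeting $\overline\Delta$ contains a face of $\Delta$, so $\omega$ has no pole along it. Take a neighbourhood $U$ of $\overline\Delta$ in $X(\C)$ meeting no further component.

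After inverting the $1-e^{2\pi\ii\ell_i}$ for $D_i\subset T$, the twisted local homology along $T$ vanishes. This gives the usual Pochhammer regularisation (cf.\ \cite[\S3.2]{AK}): there are an integer $N$ and a compact relative cycle $\gamma$, in the $\Z^m$-cover of $(U\setminus T,B\setminus T)$ on which the $\log f_j$ are defined, such that
\[
I(s)\prod_{D_i\subset T}(1-e^{2\pi\ii\ell_i})^N=\int_\gamma f^s\omega\,.
\]
This proves (B2).

Choose a divisor $E$ supported on $D$, with multiplicity $-1$ along $B$, such that $\omega$ is a section of $\Omega^n(\log D)(E)$. Consider the complex
\[
K=\Omega^\bullet(\log D)(E)\otimes_{\Qb}\cO\,,\qquad\nabla=s_1^{-1}\Bigl(\dd+\sum_js_j\,\dd\log f_j\Bigr)\,.
\]
Raise the allowed pole order along some $D_i\subset T$ from $e-1$ to $e$, and let $x$ be a local equation of $D_i$. On the quotient complex, contraction with $x\partial_x$ is a homotopy from zero to multiplication by $(\ell_i-e)/s_1$, a unit of $\cO$. Repeating this shows that $K\to K(*T)$ is a quasi-isomorphism. As $X$ is proper, $\mathbb H^n(X,K(*T))$ is finitely generated over $\cO$. Integrating over $\gamma$ turns a relation between the classes of the forms $f^a\omega$ into the same relation between the $I(s+a)$. This proves (B1).
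\end{proof}

\begin{lemma}\label{lem:sums}
Let each $\alpha_{il},\beta_{il}$ be a positive rational number plus a rational linear form in $s$, possibly zero. If
\[
H(s)=\sum_{0\leq n_1\leq\cdots\leq n_d}\ \prod_{i,l}\frac{(\alpha_{il})_{n_i}}{(\beta_{il})_{n_i}}
\]
converges absolutely for $s$ near $0$, then it extends to a balanced function.
\end{lemma}

\begin{proof}
For a large integer $N$,
\[
\frac{(\alpha)_n}{(\beta)_n}=\frac{(\beta+n)_N}{(\beta)_N\,B(\alpha,\beta+N-\alpha)}\int_0^1x^{n+\alpha-1}(1-x)^{\beta+N-\alpha-1}\dd x\,.
\]
Insert this for each factor, and sum under the integral sign. The sum is a polynomial in $s$ whose coefficients are rational in the integration variables. By positivity, each coefficient gives an absolutely convergent integral near $s=0$. Adjoin suitable roots of the $x$ and $1-x$, and resolve singularities. Proposition \ref{prop:int} then applies to each integral.
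\end{proof}

\subsection{Generating series as restrictions of balanced functions}

Fix pairs $b_i=(k_i,\sigma_i)$ for $1\leq i\leq d$, and a set $R$ of repeating positions. The \emph{generating series} of this family is
\begin{equation}\label{eq:gen}
\sum\zeta^r(\{b_1\}^{n_1},\ldots,\{b_d\}^{n_d})\prod_{i\in R}x_i^{k_in_i}\,,
\end{equation}
where $n_i\geq0$ for $i\in R$, and $n_i=1$ otherwise. We assume that every non-empty index here ends in an entry $\geq2$. We also allow $t$ values in place of $\zeta$.

By an \emph{expression} in variables $x$ we mean a polynomial, with coefficients in $\C[x]$, in the following functions and their derivatives: the series \eqref{eq:gen} and the functions \eqref{eq:elem}, with the $x_i$, $L$ and $L_i$ replaced by linear forms in $x$ with \emph{algebraic} coefficients. We call a linear subspace of $\C^m$ \emph{irrational} if it is defined over $\Qb$ and lies in no hyperplane defined over $\Q$.

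\begin{proposition}\label{prop:gen}
Every expression is the restriction of a balanced function to an irrational subspace.
\end{proposition}

\begin{proof}
Put $x_j=1$ for $j\notin R$. Define a matrix $M(n)$ indexed by $0,\ldots,d$ as follows. Its entry $(i,j)$ is $\sigma_j^n(x_j/n)^{k_j}$ if $i=j\in R$, or if $i<j$ and all positions strictly between them lie in $R$. The other entries are zero. Then \eqref{eq:gen} is the sum of the entries $(0,j)$ of
\[
\prod_{n\geq1}\bigl(I+M(n)(I-rM(n))^{-1}\bigr)
\]
over those $j$ followed only by repeating positions. For $t$ values, take only odd $n$.

Expand the product according to the $n$ at which an off-diagonal entry is used. Split these $n$ into residue classes on which all $\sigma_j^n$ are constant. Below, $\mu$ denotes a linear form in $x$ with algebraic coefficients. An off-diagonal entry in column $j$ is a $\Qb[x]$-combination of terms $n^{-e}\prod_\mu n/(n+\mu)$ with $e\geq k_j$. A diagonal entry is $1$ or
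\[
\frac{n^k+(1-r)\sigma^nx^k}{n^k-r\sigma^nx^k}\,,
\]
whose partial products are Pochhammer quotients. The final, infinite, product of diagonal entries has $k\geq2$. The roots of its numerator and denominator then sum to zero, so it gives a gamma quotient as in \eqref{eq:elem}. The remaining nested sums have the shape in Lemma \ref{lem:sums}, with the forms $\mu$ in the parameters. They converge absolutely near $0$, because their last factor is $O(n^{-2})$.

Finitely many forms $\mu$ occur in a given expression. Choose a basis $\mu_1,\ldots,\mu_m$ of the abelian group generated by them and the coordinates $x_i$. The map $x\mapsto(\mu_j(x))_j$ identifies $x$-space with an irrational subspace. Replacing each $\mu_j$ by an independent variable $s_j$ preserves all rational linear relations between the forms, and gives a balanced function.
\end{proof}

\subsection{Initial values}

The following variant of Carlson's theorem is the last step in a proof by creative telescoping.

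\begin{lemma}\label{lem:init}
Let $Y$ be a vector of entire functions with $Y=O(e^{\tau|s|})$. Suppose $P(s)Y(s\pm e_j)=B_j^\pm(s)Y(s)$ for polynomial matrices $B^\pm_j$ and a polynomial $P\neq0$. There is an $N$, computable from $P$ and $\tau$, such that $Y=0$ if $Y$ vanishes to order $N$ at the origin.
\end{lemma}

\begin{proof}
Take a narrow real cone on which the top-degree part of $P$ has no zero. In it choose independent $v_1,\ldots,v_m\in\Z^m$ and a distant point $a_0\in\Z^m$. Then the grid $a_0+\sum_j\Z_{\geq0}v_j$ is connected by lattice paths avoiding the zeros of $P$. Choose an integer $M>e\tau\max_j|v_j|$, and put $N=\|a_0\|\deg P+mM$. Each step from $0$ to $a_0$ loses at most $\deg P$ orders of vanishing, so $Y$ vanishes to order $mM$ on the grid.

By Jensen's formula, a non-zero entire function of exponential type less than $M/e$ cannot vanish to order $M$ on $\Z_{\geq0}$. Apply this to $Y$ and its derivatives in the directions $v_1,\ldots,v_m$ in turn.
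\end{proof}

\subsection{Difference equations on large discs}

We also need a finite form of Carlson's theorem.

\begin{lemma}\label{lem:carlson}
Let $f$ be holomorphic for $|u|\leq\rho$, with $|f(u)|\leq\exp(2\|\Im u\|+C|\Re u|)$, and let $f$ vanish at the integer points. Then $f=O(e^{-\varepsilon\rho})$ for $|u|\leq\varepsilon\rho$, with constants depending only on $m$ and $C$.
\end{lemma}

\begin{proof}
First let $m=1$ and $\rho\in\frac12+\Z$, and suppose only that $|f|\leq\eta$ at the integers. The Lagrange polynomial $P$ of $f$ at these points is at most $C_0^\rho\eta$ on the disc, with $C_0$ absolute. So $g=(f-P)/\sin\pi u$ is $O((1+C_0^\rho\eta)e^{-|\Im u|+C|\Re u|})$. On the boundary of the right half-disc, the exponent here is bounded above by the harmonic function
\[
\Re\bigl(\tfrac2\pi u\log(u/\rho)+Cu\bigr)\,.
\]
For small $\varepsilon$, this function is at most $-c\varepsilon\rho$ on the half-circle $|u|=\varepsilon\rho$, with $c>0$. The left half-disc is similar. The maximum principle now gives, after decreasing $\varepsilon$,
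\begin{equation}\label{eq:carl}
f(u)=O(e^{-\varepsilon\rho}+C_0^\rho\eta)\qquad(|u|\leq\varepsilon\rho)\,.
\end{equation}

In general, suppose that $f=O(e^{-\delta\rho})$ when $|u|\leq\delta\rho$ and $u_j,\ldots,u_m$ are integers. Apply \eqref{eq:carl} in $u_j$, with a radius $\delta'\rho\leq\delta\rho$ such that $C_0^{\delta'}<e^{\delta/2}$. Confine the other variables to a radius $\delta''\rho$ so small that their contribution $e^{O(\delta''\rho)}$ is absorbed. This gives the same statement for $j+1$, with a smaller $\delta$.
\end{proof}

\begin{lemma}\label{lem:one}
Let $D=e^Z$, where the eigenvalues of the matrix $Z$ have imaginary parts in $(-1,1)$. Let $\rho$ be large, and let $A(x)$ be holomorphic and sufficiently close to $D$ for $|x|\leq2\rho$. Then there is an invertible holomorphic $W$ on $|x|\leq\varepsilon\rho$ with
\[
W(x+1)=A(x)W(x)\,,\qquad W(0)=I\,,\qquad W^{\pm1}=O(e^{|\Im x|+C|\Re x|})\,.
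\]
If $|A(x)-D|\leq\gamma(1+|x|)$, then $W=e^{Zx}+O(\gamma e^{C|x|})$. The constants depend only on $Z$, and $W$ depends holomorphically on $A$.
\end{lemma}

\begin{proof}
For compactly supported $f\in L^2(\R)$ put $\hat f(z)=\int f(y)e^{-\ii yz}\dd y$, and
\[
G_\pm f(x)=\frac1{2\pi}\int_{\R\mp\ii}e^{xz}(e^z-D)^{-1}\hat f(z)\,\dd z\qquad(0<\Re x<1)\,.
\]
The multiplier $e^{\sigma z}(e^z-D)^{-1}$ is bounded on the contour, uniformly for $0\leq\sigma\leq1$. Set $Gf=G_+(1_{y>0}f)+G_-(1_{y<0}f)$. By Plancherel's theorem, $f\mapsto Gf(\sigma+\ii y)$ is uniformly bounded for the norm $\|e^{-|y|}f\|_{L^2}$, and the boundary values satisfy $Gf(1+\ii y)-D\,Gf(\ii y)=f(y)$.

We can therefore solve
\[
W=e^{Zx}+G\bigl(1_{|y|<\rho}\,(A(\ii y)-D)W(\ii y)\bigr)
\]
by a Neumann series. The difference equation holds on the boundary for $|y|<\rho$, so it continues $W$ holomorphically, by Morera's theorem. The mean value inequality and iteration in the real direction give the stated bounds on $W$ and on $W-e^{Zx}$. Since $W(0)$ is close to $I$, we may normalise it to be $I$.

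The same construction for the transposed inverse system gives $V$ with $V(x+1)=V(x)A(x)^{-1}$ and $V(0)=I$. As $VW-I$ vanishes at the integers, it is $O(e^{-\varepsilon\rho})$ by Lemma \ref{lem:carlson}. This bounds $W^{-1}$.
\end{proof}

\section{Results on irrational subspaces}\label{sec:results}

\begin{theorem}\label{thm:main}
A balanced function $F$ vanishes on an irrational subspace $\Lambda\subset\C^m$ if and only if there are finitely many $p_a\in\Qb[s]$ such that
\begin{equation}\label{eq:main}
\sum_{a\in\Z^m}p_a(s)F(s+a)=0\ \text{ on }\C^m\,,\qquad p_0|_\Lambda\neq0\,,\qquad p_a|_\Lambda=0\ \text{ for }a\neq0\,.
\end{equation}
\end{theorem}

\begin{corollary}\label{cor:alg}
Let $Y$ be a vector of balanced functions with $Y(s+e_j)=A_j(s)Y(s)$, where the $A_j$ are invertible over $\cO[s]$. Then every polynomial relation over $\Qb(\Lambda)$ between the entries of $Y|_\Lambda$ is the restriction of a polynomial relation over $\Qb(s)$ between the entries of $Y$, of no larger degree. Moreover
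\[
\operatorname{trdeg}_{\Qb(\Lambda)}\Qb(\Lambda)(Y|_\Lambda)=\operatorname{trdeg}_{\Qb(s)}\Qb(s)(Y)\,.
\]
\end{corollary}

\begin{proof}
Write the relation as $P(s,Y)|_\Lambda=0$ with $P$ polynomial, and apply the theorem to $F=P(s,Y(s))$. Each $F(s+a)$ is a polynomial in $Y(s)$ over $\cO[s]$. So \eqref{eq:main}, divided by $p_0$, is the required lift. Conversely, a space of relations on $\C^m$ specialises, one hyperplane at a time, to a space of relations on $\Lambda$ of the same dimension. The two algebras therefore have the same Hilbert function.
\end{proof}

\begin{corollary}[Completeness of creative telescoping]\label{cor:ct}
Suppose that an expression vanishes identically. Up to a non-zero polynomial factor, this identity is the specialisation of an identity $G(s)=0$ between balanced functions of independent variables. The latter follows from the recurrences of its separate terms, the growth bound \textup{(B2)}, and the vanishing of finitely many Taylor coefficients at points of $\Z^m$.
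\end{corollary}

\begin{proof}
Extend the expression to $F(s)$ by Proposition \ref{prop:gen}, and let $G$ be the sum in \eqref{eq:main}. The integrals and elementary functions occurring in $G$ satisfy closed systems of recurrences. For the integrals these come from Stokes' formula, the continuous form of telescoping, as in Proposition \ref{prop:int}. Linear algebra then gives a first-order system for finitely many shifts of $G$, without using that $G=0$. Multiply by the sines in (B2), which are periodic up to sign, and apply Lemma \ref{lem:init} to the resulting entire functions.
\end{proof}

\begin{remark}[The hypotheses]
None of the hypotheses of Theorem \ref{thm:main} on $\Lambda$ or on growth can be omitted. The function $\sin\pi s_1$ vanishes on a rational hyperplane, and $2^{s_1}-3^{s_2}$ vanishes on a line of transcendental slope. The function $1/\wp(s_1+\ii s_2)$, for the lattice $\Z[\ii]$, satisfies (B1) and vanishes on an irrational line. None of them satisfies \eqref{eq:main}, even with complex coefficients.
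\end{remark}

\begin{remark}[Scope]
We give no bound for the size of \eqref{eq:main}. The finitely many equalities between constants in Corollary \ref{cor:ct} have to be verified separately, as they are in \cite{AC}. Longer repeating blocks are covered when they can be converted to our class, as the two-one theorem does for $\zeta^\star(\{1,3\}^n,1,2)$ \cite[\S4]{AC}, but not in general.
\end{remark}

\begin{proof}[Reduction of Theorem \ref{thm:main} to a non-real line]
By (B2), $\Lambda$ is not contained in the polar set of any shift of $F$. So \eqref{eq:main} implies $F|_\Lambda=0$.

For the converse, choose $\lambda\in\Lambda(\Qb)$ with $\Q$-linearly independent coordinates. For example, combine a basis of $\Lambda$ over a number field $K$ with algebraic coefficients independent over $K$. Let $(P,\mathfrak p)$ be the local ring of $\Qb[s]$ at the generic point of $\C\lambda$, and $N$ the $P$-module spanned by the shifts of $F$. Choose shifts $G_1,\ldots,G_n$ giving a basis of $N/\mathfrak pN$.

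Suppose the theorem is known for $\C\lambda$. Then any element of $N$ vanishing on this line lies in $\mathfrak pN$, so the $G_i(t\lambda)$ are independent over $\Qb(t)$. Taking terms of lowest order transverse to the line, we see that the $G_i|_\Lambda$ are independent over $\Qb(\Lambda)$. By Nakayama's lemma $F=\sum c_iG_i$ with $c_i\in P$. Hence the $c_i$ vanish on $\Lambda$, which gives \eqref{eq:main}.

Finally, normalise $\lambda_1=1$. If $\lambda$ is real, add a dummy variable and use the line through $(\lambda,\ii)$. Then substitute $s_{m+1}=\ii s_1$ in the resulting relation.
\end{proof}

\section{Solutions near an irrational line}\label{sec:sol}

From now on $\lambda\in\Qb^m\setminus\R^m$ has $\Q$-independent coordinates with $\lambda_1=1$, and $F\neq0$ is balanced with $F(t\lambda)=0$. Asymptotic statements refer to large $|t|$. Baker's theorem \cite[Theorem 2.1]{Baker} says that $\Q$-independent logarithms of algebraic numbers are $\Qb$-independent. Expanding in a $\Q$-basis of logarithms, we deduce that
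\begin{equation}\label{eq:baker}
z\mapsto\lambda\cdot z\quad\text{is injective on}\quad\{z\in\C^m:e^{z_j}\in\Qb\text{ for all }j\}\,.
\end{equation}

\subsection{The difference system}

Let $\cO'$ be the ring of fractions $P/Q$ over $\Qb$ such that the top-degree part of $Q$ is non-zero at $\lambda$. Let $\cO_\lambda\supset\cO$ be the subring with $\deg P\leq\deg Q$. It is local, with residue map $f\mapsto f(\infty)\coloneqq\lim_{t\to\infty}f(t\lambda)$, and shifts preserve residues. For $f\in\cO_\lambda$ and $|u|\leq\varepsilon|t|$ we have
\[
f(t\lambda+u)=f(\infty)+O\bigl((1+|u|)/|t|\bigr)\,,
\]
and the expansion in $1/t$ has coefficients polynomial in $u$.

Let $M$ be the $\cO_\lambda$-module spanned by the shifts of $F$. The shifts act invertibly on its reduction modulo the maximal ideal, so $F$ has non-zero image there. By Nakayama's lemma there is a minimal generating set $F_1=F,F_2,\ldots,F_\nu$ consisting of shifts. The column $Y=(F_i)$ satisfies
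\begin{equation}\label{eq:sys}
Y(s+e_j)=A_j(s)Y(s)\,,\qquad A_j\in\mathrm{GL}_\nu(\cO_\lambda)\,,
\end{equation}
and the matrices $D_j=A_j(\infty)\in\mathrm{GL}_\nu(\Qb)$ commute.

Repeated differences of a non-zero polynomial give a non-zero constant. Hence
\begin{equation}\label{eq:ideal}
\text{a non-zero shift-stable ideal of $\cO'$ is the unit ideal.}
\end{equation}
Applied to the first non-zero Fitting ideal, this shows that $\cO'M$ is projective, of rank $q$ say. So there is an idempotent $\nu\times\nu$ matrix $\Pi$ over $\cO'$, of rank $q$, such that $\Pi Y=Y$, and a row $\omega$ over $\cO'$ satisfies $\omega Y=0$ exactly when $\omega\Pi=0$. It now suffices to prove that
\begin{equation}\label{eq:goal}
\text{the first row of $\Pi$ vanishes on $\C\lambda$,}
\end{equation}
since the first coordinate of $\Pi Y=Y$ then gives \eqref{eq:main}.

Put $\cE(s)=\operatorname{im}\Pi(s)$. All linear relations satisfied by $Y$ hold on $\cE$. In particular $A_j(s)\cE(s)=\cE(s+e_j)$, and the equations \eqref{eq:sys} are compatible on $\cE$. A \emph{solution} will mean a holomorphic solution of \eqref{eq:sys} with values in $\cE$. Fix a $\nu\times q$ rational matrix $J(t)$ whose columns span $\cE(t\lambda)$, such that $J\coloneqq J(\infty)$ exists and has rank $q$.

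Replacing $s$ by $Ns$ affects neither (B2) nor \eqref{eq:goal}, and replaces $D_j$ by $D_j^N$. By Dirichlet's approximation theorem we may thus assume $D_j=e^{Z_j}$, for commuting $Z_j$ whose eigenvalues have imaginary parts in $(-1,1)$. We write $Z\cdot u=\sum_ju_jZ_j$.

\subsection{Solutions on polydiscs}

\begin{proposition}\label{prop:local}
For each large $t$ there is a $\nu\times q$ matrix $U_t$ of solutions on $\{t\lambda+u:|u|\leq\varepsilon|t|\}$, whose columns form a basis of $\cE$, with $U_t(t\lambda)=J(t)$ and
\begin{equation}\label{eq:local}
U_t(t\lambda+u)=e^{Z\cdot u}J+O(|t|^{-1}e^{C|u|})\,.
\end{equation}
Both $U_t(t\lambda+u)$ and its inverse $\cE(t\lambda+u)\to\C^q$ are $O(\exp(\|\Im u\|+C|\Re u|))$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:one} in the variable $u_j$ to $A_j(t\lambda+(0,\ldots,0,u_j,\ldots,u_m))$, obtaining $W_j$. The product $W=W_1\cdots W_m$ is $e^{Z\cdot u}+O(|t|^{-1}e^{C|u|})$, and $W^{\pm1}$ satisfy the stated bound. At an integer point $u$, it is the transport by \eqref{eq:sys} along a lattice path from $t\lambda$ to $t\lambda+u$. Therefore
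\[
(I-\Pi(t\lambda+u))W(u)J(t)\qquad\text{and}\qquad\bigl(W(u+e_j)-A_j(t\lambda+u)W(u)\bigr)J(t)
\]
vanish at integer points. Since $\Pi=O(|t|^C)$, Lemma \ref{lem:carlson} shows that they are $O(e^{-\varepsilon|t|})$ on a smaller polydisc. Shrinking it again, $U^0=\Pi WJ(t)$ is a basis of $\cE$, and
\[
A_j(t\lambda+u)U^0(u)=U^0(u+e_j)B_j(u)\,,\qquad B_j=I+O(e^{-\varepsilon|t|})\,,
\]
where the $B_j$ form a compatible system.

Apply Lemma \ref{lem:one} with $Z=0$ to $B_1$. On a smaller polydisc, it gives a change of basis $I+O(e^{-\varepsilon|t|})$ after which $B_1=I$. By compatibility, the other $B_j$ are then periodic in $u_1$. The corresponding change of basis for $B_2$ is thus periodic in $u_1$, and preserves $B_1=I$. After $m$ steps all $B_j$ equal $I$, and we have found $U_t$.
\end{proof}

A solution near $t\lambda$ can be written $U_t(t\lambda+u)\sum_ac_a(t)e^{2\pi\ii a\cdot u}$. We measure Fourier series by the submultiplicative norms $\|c\|_\rho=\sum_a|c_a|e^{2\pi\rho\|a\|}$. For $|h|\leq1$, the matrix $g=U_{t+h}^{-1}U_t$ is periodic in $u$, and
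\begin{equation}\label{eq:step}
c_a(t+h)=e^{2\pi\ii h\,a\cdot\lambda}\sum_bg_{a-b}\,c_b(t)\,.
\end{equation}
As $g=O(e^{2\|\Im u\|})$ and $2<2\pi$, shifting contours gives an $\varepsilon_0>0$ with
\begin{equation}\label{eq:g}
\|g-g_0\|_{\varepsilon_0|t|}\leq e^{-\varepsilon_0|t|}\,.
\end{equation}
Evaluating at $u=h\lambda$ and using \eqref{eq:local}, we find $Jg_0=e^{hZ\cdot\lambda}J+O(1/|t|)$. So $(Z\cdot\lambda)J=J\Theta$ for some matrix $\Theta$, and
\begin{equation}\label{eq:g0}
g_0=e^{h\Theta}+O(1/|t|)\,.
\end{equation}

Let $\Theta_0$ be the semisimple part of $\Theta$, with eigenspaces $E_S$ and projectors $\pi_S$. Each eigenvalue is $S=\lambda\cdot z$, with $e^{z_j}$ algebraic and $|\Im z_j|<1$. By \eqref{eq:baker}, the \emph{exponents}
\[
S+2\pi\ii\,a\cdot\lambda\qquad(S\text{ an eigenvalue},\ a\in\Z^m)
\]
are pairwise distinct. We call $\theta\in\R$ \emph{generic} if no non-zero difference of exponents lies in $e^{-\ii\theta}\R$. This excludes countably many $\theta$. Put $I_\theta=(\theta-\frac\pi2,\theta+\frac\pi2)$ and $\beta=1-\frac1{2q}$.

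\subsection{Solutions on half-planes}

\begin{proposition}\label{prop:half}
Let $\theta$ be generic, and write $x=\Re(e^{-\ii\theta}t)$. There is a $\nu\times q$ matrix $U^\theta$ of solutions on a domain $\{t\lambda+u:x>x_0,\ |u|<\varepsilon x\}$ with the following properties. The matrix $N^\theta$ defined by
\[
U^\theta(t\lambda)=J(t)N^\theta(t)e^{t\Theta_0}
\]
is $O(\exp(C|t|^\beta))$ on the whole half-plane $x>x_0$. When $\arg t$ stays in a compact subset of $I_\theta$, its inverse satisfies the same bound, and
\begin{equation}\label{eq:half}
U^\theta(t\lambda+u)=U_t(t\lambda+u)\bigl(I+O(e^{-\varepsilon|t|})\bigr)N^\theta(t)e^{t\Theta_0}\qquad(|u|\leq\varepsilon|t|)\,.
\end{equation}
\end{proposition}

\begin{proof}
We write the proof for $\theta=0$; in general all steps are rotated by $e^{\ii\theta}$. Fix a large $x$. Along $t_n=x+\ii n$, $n\in\Z$, equation \eqref{eq:step} reads
\begin{equation}\label{eq:rec}
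c_a(n+1)=e^{-2\pi a\cdot\lambda}\bigl(g_0(n)c_a(n)+f_a(n)\bigr)\,,\qquad f(n)=(g(n)-g_0(n))\,c(n)\,.
\end{equation}

\emph{Step 1: the equation without $f$.} Write $g_0(n)=E+P_n$, with $E=e^{\ii\Theta}$ and $P_n=O(1/|t_n|)$. We seek $H_n=I+X_n$ with $g_0(n)H_n=H_{n+1}(E+Q_n)$, where $X_n$ is off-diagonal and $Q_n$ is diagonal for the blocks $E_S$. This means
\[
Q_n=(P_nH_n)_{\rm diag}\,,\qquad X_{n+1}E-EX_n=(P_nH_n)_{\rm off}-X_{n+1}Q_n\,.
\]
The numbers $|e^{\ii S}|$ are distinct, so $X\mapsto(X_{n+1}E-EX_n)_n$ is invertible on bounded off-diagonal sequences. The contraction principle gives $X_n=O(1/x)$ and $Q_n=O(1/|t_n|)$.

On $E_S$, a product of $l$ consecutive factors $e^{-\ii S}(E+Q_n)$, and its inverse, are $O(\exp(Cl^\beta))$. Indeed, $Q_n=O(l^{-1/2})$ outside a run of $O(l^{1/2})$ factors. Put $\gamma=l^{-1/(2q)}$. A change of basis of distortion $O(\gamma^{1-q})$ makes all the remaining factors $I+O(\gamma)$, which proves the claim. Thus the transfer matrix of the $g_0$ from $j$ to $n$ splits as $\sum_S\Phi_S(n,j)$, where uniformly in $x$
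\begin{equation}\label{eq:phi}
|\Phi_S(n,j)|\leq C\,|e^{\ii S(n-j)}|\exp(C_1|n-j|^\beta)\,.
\end{equation}

\emph{Step 2: one vertical line.} Fix $S$. For $v\in E_S$ consider the equation
\begin{equation}\label{eq:lev}
c_a(n)=\delta_{a,0}\,\Phi_S(n,0)H_0v+\sum_{S'}\sideset{}{^*}\sum_je^{-2\pi(n-j)a\cdot\lambda}\,\Phi_{S'}(n,j+1)f_a(j)\,.
\end{equation}
Here $\sum^*$ means $\sum_{j<n}$ if $|e^{\ii S'-2\pi a\cdot\lambda}|\leq|e^{\ii S}|$, and $-\sum_{j\geq n}$ otherwise. With this choice every kernel satisfies the bound \eqref{eq:phi} for $S$, uniformly in $a$. For $0\leq\rho\leq\varepsilon_0x$ we use the norm
\[
\sup_n\,|e^{-\ii Sn}|\exp(-C_1|n|^\beta)\,\|c(n)\|_\rho\,.
\]
By \eqref{eq:g}, the double sum in \eqref{eq:lev} is an operator of norm at most
\[
C\sum_j\exp(2C_1|j|^\beta-\varepsilon_0|t_j|)=O(e^{-\varepsilon_0x/2})\,.
\]
So \eqref{eq:lev} has a unique solution, the same for all these $\rho$, and it solves \eqref{eq:rec}.

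Conversely, take a solution of \eqref{eq:rec} with finite norm for $\rho=0$, and subtract the double sum. The result solves the equation without $f$. As $\theta$ is generic, a non-zero component $(S',a)\neq(S,0)$ of it would grow exponentially, relative to $e^{\ii Sn}$, at one end of the line. So the solution satisfies \eqref{eq:lev} for a unique $v$. Hence the space $\mathcal U_x^S$ of solutions with finite norm for $\rho=0$ has dimension $\dim E_S$, and its elements have finite norm for $\rho=\varepsilon_0x$.

\emph{Step 3: moving the line.} An element of $\mathcal U^S_x$ is therefore a solution of \eqref{eq:sys} within distance $\varepsilon x$ of $(x+\ii\R)\lambda$. By \eqref{eq:step} it restricts to an element of $\mathcal U^S_{x+h}$ for real $|h|\leq1$. This map is injective, hence bijective. So these solutions continue to the stated domain. They are single-valued, since for given $s$ the $t$ with $|s-t\lambda|<\varepsilon\Re t$ form a convex set.

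At $t=x$ we have $c=v(x)+O(|v(x)|/x)$ in the norm $\|\cdot\|_{\varepsilon_0x}$. By \eqref{eq:step} and \eqref{eq:g0}, it follows that $v(x+h)=(e^{h\Theta}+O(1/x))v(x)$. As in Step 1, the map $v(x_0)\mapsto e^{-Sx}v(x)$ and its inverse are $O(\exp(Cx^\beta))$.

Assemble these solutions, for all $S$, into $U^\theta$. By \eqref{eq:lev}, and one more step \eqref{eq:step} if $\Im t\notin\Z$, we obtain
\[
U_t^{-1}U^\theta(t\lambda+u)\,e^{-t\Theta_0}=N_0(t)+O\bigl(\exp(C|t|^\beta-\varepsilon_0x/2)\bigr)\qquad(|u|\leq\varepsilon x)\,,
\]
where $N_0$ is independent of $u$ and $N_0^{\pm1}=O(\exp(C|t|^\beta))$. All the assertions follow.
\end{proof}

\section{Solutions whose first coordinate vanishes on the line}\label{sec:kernel}

\subsection{Expansions in exponentials}

Call a solution \emph{tame at $\varphi$} if it is defined, and is $O(e^{C|t|})$, on a set
\[
\{t\lambda+u:|t|>C,\ |\arg t-\varphi|<\varepsilon,\ |u|<\varepsilon|t|\}\,.
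\]
The columns of $U^\theta$ are tame at every $\varphi\in I_\theta$. By (B2), $Y$ is tame in all but finitely many directions.

Let $y$ be tame at $\varphi\in I_\theta$. Then $(U^\theta)^{-1}y$ is periodic and $O(e^{C|t|})$. Shifting contours in its Fourier coefficients gives
\begin{equation}\label{eq:exp}
y(s)=U^\theta(s)\sum_ac_ae^{2\pi\ii a\cdot s}\,,\qquad|c_ae^{2\pi\ii t\,a\cdot\lambda}|\leq e^{(C-\varepsilon\|a\|)|t|}\,,
\end{equation}
with constant vectors $c_a$, for $\arg t$ near $\varphi$. So $\Re(\xi e^{\ii\varphi})\to-\infty$ as $\xi=S+2\pi\ii a\cdot\lambda$ runs through the exponents with $\pi_Sc_a\neq0$. For any $K$, all but finitely many terms together contribute $O(e^{-K|t|})$ on the line.

Now expand $U^\theta$ in terms of $U^{\theta'}$, for generic $\theta,\theta'$ with $|\theta-\theta'|<\pi$. We obtain
\begin{equation}\label{eq:stokes}
N^\theta(t)=N^{\theta'}(t)\sum_\xi C_\xi e^{\xi t}\qquad(\arg t\in I_\theta\cap I_{\theta'})\,,
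\end{equation}
where the $\xi$ are differences of exponents, and only finitely many with $C_\xi\neq0$ lie in any bounded set. Each entry of $C_\xi e^{\xi t}$ is a Fourier coefficient of a function which is $O(\exp(C|t|^\beta))$, by \eqref{eq:half}. Hence
\begin{equation}\label{eq:cone}
C_\xi\neq0\quad\Longrightarrow\quad\Re(\xi e^{\ii\varphi})\leq0\ \text{ for all }\varphi\in I_\theta\cap I_{\theta'}\,.
\end{equation}

\subsection{A form of Watson's lemma}

The non-generic directions may be dense, so the sectors of opening greater than $\pi$ in Watson's classical lemma are not available. The following replaces it.

\begin{lemma}\label{lem:watson}
Let $\Psi(N)$ be a polynomial over $\C(t)$ in the entries of a matrix $N(t)$ and their derivatives. If $\Psi(N^\theta)$ decays exponentially along one ray with direction in $I_\theta$, then $\Psi(N^\theta)=0$.
\end{lemma}

\begin{proof}
Let $h(\varphi)=\limsup_{\rho\to\infty}\rho^{-1}\log|\Psi(N^\theta)(\rho e^{\ii\varphi})|$. Then $h\leq0$ on $I_\theta$. The Phragm\'en--Lindel\"of principle \cite[Chapter 5]{Boas} gives, for $\varphi_1<\varphi<\varphi_2$ in $I_\theta$,
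\begin{equation}\label{eq:convex}
h(\varphi)\sin(\varphi_2-\varphi_1)\leq h(\varphi_1)\sin(\varphi_2-\varphi)+h(\varphi_2)\sin(\varphi-\varphi_1)\,.
\end{equation}
As $h$ is negative at one point, it has a negative upper bound on each compact subset of $I_\theta$.

Choose a generic $\theta'\in(\theta,\theta+\frac\pi2)$, and let $h'$ be the corresponding function on $I_{\theta'}$ for $\Psi(N^{\theta'}C_0)$. On $I_\theta\cap I_{\theta'}$ put
\[
\mu(\varphi)=\max\{\Re(\xi e^{\ii\varphi}):\xi\neq0,\ C_\xi\neq0\}\,,
\]
with $\max\emptyset=-\infty$. By \eqref{eq:cone}, $\mu<0$. By \eqref{eq:stokes} and Cauchy's estimates, $h'\leq\max(h,\mu)$ and $h\leq\max(h',\mu)$. The first inequality shows that $h'$ is negative somewhere. So $h'\leq-\delta<0$ near $\theta+\frac\pi2$, which is an interior point of $I_{\theta'}$.

Let $\varphi=\theta+\frac\pi2-\eta$ with $0<\eta\leq\frac\pi4$. Since \eqref{eq:cone} holds at $\theta$ and, by continuity, at $\theta+\frac\pi2$, we have $\Re(\xi e^{\ii\varphi})\leq-|\xi|\sin\eta$ for every $\xi$ that occurs. Fix $K>0$. For the finitely many such $\xi$ with $0<|\xi|\leq K$, genericity of $\theta$ shows that $\Re(\xi e^{\ii\varphi})$ has a strictly negative limit as $\eta\to0$. Therefore
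\[
h(\theta+\tfrac\pi2-\eta)\leq-K\sin\eta\qquad\text{for all sufficiently small }\eta\,.
\]
The same holds at the other end of $I_\theta$, and then \eqref{eq:convex} gives $h(\theta)\leq-K$. So $h(\theta)=-\infty$.

Since $\beta<1$, the function $\Psi(N^\theta)\exp(-C(e^{-\ii\theta}t)^\beta)$ is bounded on a half-plane for large $C$. It decays faster than every exponential on the central ray, so it is zero.
\end{proof}

\subsection{A single-valued bundle}

Let $\omega=(1,0,\ldots,0)$, and put
\[
K_\theta=\{c\in\C^q:\omega U^\theta(t\lambda)c=0\text{ for all }t\}\,.
\]

\begin{lemma}\label{lem:kernel}
If $y$ is tame at $\varphi\in I_\theta$ and $\omega y(t\lambda)=0$, then $y$ takes values in $U^\theta K_\theta$.
\end{lemma}

\begin{proof}
By \eqref{eq:exp} we have $\sum_\xi e^{\xi t}\Psi_\xi=0$, where $\Psi_\xi=\omega J(t)N^\theta(t)\pi_Sc_a$ for $\xi=S+2\pi\ii a\cdot\lambda$. Move $\varphi$ slightly, so that the numbers $\Re(\xi e^{\ii\varphi})$ are distinct. If some $\Psi_\xi$ is non-zero, take the one with $\Re(\xi e^{\ii\varphi})$ largest. The equation shows that it decays exponentially in direction $\varphi$, contradicting Lemma \ref{lem:watson}. So every $\pi_Sc_a$ lies in $K_\theta$.
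\end{proof}

Applying this to the solutions $U^{\theta'}c$ with $c\in K_{\theta'}$, we see that the bundles $U^\theta K_\theta$ agree on overlaps. Finitely many of them glue to a holomorphic subbundle $\cV\subset\cE$ on a set
\[
\Omega=\{t\lambda+u:|t|>C,\ |u|<\varepsilon|t|\}\,.
\]
It satisfies
\begin{equation}\label{eq:V}
\cV(s+e_j)=A_j(s)\cV(s)\,,\qquad\omega\cV(t\lambda)=0\,,\qquad Y(s)\in\cV(s)\,.
\end{equation}

\begin{lemma}\label{lem:limit}
As $t\to\infty$, the subspace $\cV(t\lambda)$ has a limit $V_\infty$ in the Grassmannian.
\end{lemma}

\begin{proof}
Let $d=q-\dim K_\theta$; we may assume $d>0$. Define the rows
\[
\omega_j=\partial_t^j\bigl(\omega U^\theta(t\lambda)\bigr)\cdot\bigl(N^\theta e^{t\Theta_0}\bigr)^{-1}\,,\qquad\text{and put}\qquad w_\theta=\omega_0\wedge\cdots\wedge\omega_{d-1}\,.
\]
The entries of $\omega U^\theta(t\lambda)$ span a $d$-dimensional space of functions, so $w_\theta\neq0$ by the Wronskian criterion. Wherever $w_\theta(t)\neq0$, the space $\cV(t\lambda)$ is the image under $J(t)$ of the common kernel of $\omega_0,\ldots,\omega_{d-1}$.

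By \eqref{eq:half} and Cauchy's formula,
\[
\omega_j=\partial_h^j\,\omega U_t((t+h)\lambda)\big|_{h=0}+O(e^{-\varepsilon|t|})\,.
\]
So the $w_\theta$ are bounded holomorphic functions on sectors covering a neighbourhood of $\infty$, with exponentially small differences. The Ramis--Sibuya theorem \cite[\S6.2]{Loday} says that such functions have a common asymptotic expansion in $1/t$, of Gevrey order $1$. If this expansion is zero, they are exponentially small.

The entries of $w_\theta\cdot\wedge^dN^\theta$ are polynomials of the kind in Lemma \ref{lem:watson}, and are not all zero. Hence $w_\theta$ is not exponentially small. Its expansion is therefore non-zero, and the leading term determines the limit.
\end{proof}

\section{Rationality, and the end of the proof}\label{sec:rat}

\begin{proposition}\label{prop:rat}
Every ratio $f$ of Pl\"ucker coordinates of $\cV$ is a rational function of $s$.
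\end{proposition}

\begin{proof}
\emph{Step 1: the expansion at infinity.} By \eqref{eq:local}, \eqref{eq:half} and Lemma \ref{lem:limit}, the space $e^{-Z\cdot u}\cV(t\lambda+u)$ is close to $V_\infty$ whenever $|t|\geq Ce^{C|u|}$, and tends to $V_\infty$ for fixed $u$. It is thus the graph of a bounded holomorphic matrix $X(t,u)$ from $V_\infty$ to a fixed complement. By Cauchy's estimates,
\[
X(t,u)=\sum_{n\geq1}X_n(u)t^{-n}\,,
\]
with each $X_n$ entire of exponential type.

Let $\mathbb E$ be the ring of finite sums $\sum_zp_z(u)e^{z\cdot u}$, with $p_z\in\C[u]$ and all $e^{z_j}$ algebraic. An entire function of exponential type lies in $\mathbb E$ exactly when, in each variable, it is annihilated by a non-zero polynomial over $\Qb$ in the unit shift. (In one variable this follows from Fourier series. The bound on the type makes the solution space finite-dimensional, so one can treat the variables in turn.) The matrix
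\[
e^{-Z\cdot(u+e_j)}A_j(t\lambda+u)e^{Z\cdot u}
\]
is $I$ plus a series in positive powers of $1/t$ over $\mathbb E$. It maps the graph of $X(t,u)$ to that of $X(t,u+e_j)$. By induction on $n$, the entries of $X_n(u+e_j)-X_n(u)$ lie in $\mathbb E$, and hence so do those of $X_n$. It follows that
\begin{equation}\label{eq:laurent}
f(t\lambda+u)=\sum_{n\geq n_0}f_n(u)t^{-n}\,,\qquad f_n\in\operatorname{Frac}\mathbb E\,,
\end{equation}
with convergence for large $t$ when $u$ is outside a proper analytic subset.

\emph{Step 2: the coefficients are rational.} The left-hand side of \eqref{eq:laurent} is annihilated by $\partial_t-\lambda\cdot\partial_u$. So $\lambda\cdot\partial_uf_{n+1}=-nf_n$, and each $f_n$ is polynomial on generic lines parallel to $\lambda$. Write
\[
f_n\sum_zp_ze^{z\cdot u}=\sum_z\tilde p_ze^{z\cdot u}\,,
\]
with some $p_z\neq0$, and restrict to such a line. The numbers $\lambda\cdot z$ are distinct by \eqref{eq:baker}, so $f_np_z=\tilde p_z$. Thus $f_n\in\C(u)$.

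\emph{Step 3: continuation to small $t$.} For large $R$, let $B$ be the connected open set of points of $\R^m$ at distance less than $1$ from some $\Im(t\lambda)$ with $|t|>R$. Given $s\in\R^m+\ii B$, choose such a $t$, and $a\in\Z^m$ with $|\Re(s+a-t\lambda)|\leq1$. Define $\cV(s)$ by transporting $\cV(s+a)$ back with \eqref{eq:sys}. The real linear map $t\mapsto\Im(t\lambda)$ is injective, because $\lambda$ is not real and $\lambda_1=1$. So two choices of $(t,a)$ differ by a bounded amount, and are joined by a lattice path in $\Omega$. By \eqref{eq:V} and compatibility on $\cE$, this continues $f$ meromorphically to the tube $\R^m+\ii B$.

By Bochner's theorem \cite[Theorem 2.5.10]{Hormander}, the envelope of holomorphy of a connected tube is its convex hull. A meromorphic function on a domain of $\C^m$ extends to the envelope of holomorphy \cite{Sakai}. The convex hull of our tube contains all the lines $\C\lambda+u$ with $|u|<1$. For generic such $u$, the function $f(t\lambda+u)$ is therefore meromorphic in $t\in\C$. It is also meromorphic at $\infty$, by \eqref{eq:laurent}, so it is rational in $t$.

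By Kronecker's criterion, the Hankel matrix $(f_{i+j}(u))_{i,j\geq1}$ has finite rank for each such $u$. By Baire's theorem and Step 2, it has finite rank over $\C(u)$. So $f(t\lambda+u)\in\C(t,u)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
It remains to prove \eqref{eq:goal}. Let $\cO'_\C$ be the analogue of $\cO'$ with complex coefficients, and put $P=\Pi\,(\cO'_\C)^\nu$. The group $\Z^m$ acts on $P$, with $e_j$ sending $y$ to $A_j(s)^{-1}y(s+e_j)$. Let $P_0$ be the submodule of those $y$ for which every translate has first coordinate vanishing on $\C\lambda$. It is stable under $\Z^m$ and under $\operatorname{Aut}(\C/\Qb)$. In particular, its $\C(s)$-span is defined by linear equations over $\Qb[s]$.

By Proposition \ref{prop:rat}, the bundle $\cV$ is generically spanned by polynomial sections. By \eqref{eq:V} these lie in $P_0$. So the defining equations of the span of $P_0$ hold on $\cV$, and hence on $Y$. By the choice of $\Pi$, they hold on $P$. The annihilator of $P/P_0$ is therefore a non-zero shift-stable ideal. By \eqref{eq:ideal}, which also holds over $\C$, we get $P=P_0$. Thus the first row of $\Pi$ vanishes on $\C\lambda$.
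\end{proof}

\end{document}
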